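# Direct pointwise inversion of Radon transforms on affine Grassmannians, with sharp function classes and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We invert the Radon transform from $k$-planes to $k'$-planes in $\mathbb R^n$ by a limit of absolutely convergent integrals against an explicit algebraic kernel. The formula holds at every Lebesgue point, and in $L^p$ for the sharp range $1\le p<(n-k)/(k'-k)$. It uses no stereographic projection, which solves a problem of Rubin and Wang. Applied to noisy data, it gives a reconstruction of optimal order. We also invert the dual transform on classes larger than those of the known formulas, under a sharp growth condition.

## 1. Introduction

Let $G_{n,l}$ be the Grassmannian of $l$-dimensional subspaces of $\mathbb R^n$, with invariant probability measure $d\xi$. Let $G(n,l)$ be the manifold of affine $l$-planes $\Pi=\xi+u$, $u\in\xi^\perp$, with measure $d\xi\,du$, and put $|\Pi|=|u|$. On $G(n,l)$ we use these spaces:

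- $L^1_\lambda$: functions with $\int|f|(1+|\Pi|)^{-\lambda}d\Pi<\infty$;
- $C_0$: continuous functions vanishing at infinity;
- $C_\mu$ ($\mu>0$): continuous functions that are $O(|\Pi|^{-\mu})$ at infinity.

Fix $0\le k<k'<n$ and put $d=k'-k$. The Radon transform and its dual are
$$Rf(\eta+v)=\int_{\xi\subset\eta}\int_{\eta\cap\xi^\perp}f(\xi+v+y)\,dy\,d\xi,\qquad R^*\varphi(\xi+u)=\int_{\eta\supset\xi}\varphi(\eta+u)\,d\eta .$$
Here $\dim\xi=k$, $\dim\eta=k'$, and the measures on subspaces are the invariant probability measures. We write $\tau$ for $k$-planes and $\zeta$ for $k'$-planes. The duality $\int (Rf)\varphi=\int f\,R^*\varphi$ holds for nonnegative functions, and whenever either side is finite for $|f|,|\varphi|$ [R1, Lemma 2.1].

### Best previously known results

**Smooth functions.** Graev [G] and Gonzalez–Kakehi [GK1] inverted $R$ on rapidly decreasing smooth functions for even $d$. Strichartz [S] developed the $L^2$ theory.

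**Stereographic projection.** Rubin [R1] proved the following.

- $Rf$ exists for $f\in L^1_{n-k'}$. This space contains $L^p$ for $1\le p<(n-k)/d$ and $C_\mu$ for $\mu>d$. All three exponents are sharp.
- $R$ is injective on $L^1_{n-k'}$ if and only if $k+k'\le n-1$.
- $R^*$ is injective on $L^1_{k+1}$ if and only if $k+k'\ge n-1$.

He inverted both transforms on these spaces by projecting to compact Grassmannians and applying the Grinberg–Rubin formula [GR]. That formula involves matrix fractional integrals, derivatives in the sense of distributions, and a norm limit on the compact Grassmannian.

**Direct formulas.** Rubin and Wang [RW1] asked for an inversion without stereographic projection, valid for all admissible $k,k'$ and for large function classes. In [RW2, Theorem 3.7] they gave one for
$$1\le p<\frac{n-k}{d+\varkappa}\quad\text{or}\quad \mu>d+\varkappa,\qquad\text{where } k\le\varkappa<n-k'.$$
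At best this is $p<(n-k)/k'$ or $\mu>k'$. They also treated $R^*$ on subspaces of $L^1_{k+1}$, and left open the removal of $\varkappa$ [RW2, §5]. The loss is large: for $k'=k+1$ and $n=2k+2$, their range is $p<1+1/(k+1)$, while the sharp range is $p<k+2$.

**Later work.** The formulas of [RW3] assume that $f$ is in the range of the $k$-plane transform. Rubin [R2, §2] proved further injectivity and support theorems for $k+k'\ne n-1$. He remarked that he knew of no reconstruction formulas covering all cases of injectivity.

### What is new

1. Theorem 1 removes $\varkappa$ and solves the Rubin–Wang problem. The range of $p$ is that of [R1]. In addition, the formula converges at every Lebesgue point and in the unweighted $L^p$ or uniform norm. It also applies to conditionally convergent transforms of functions outside $L^1_{n-k'}$.
2. Theorem 2 finds the exact order of stability of the inversion on Hölder classes and shows that our formula attains it. I know of no earlier result of this kind for $k\ge1$.
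3. Theorem 3 inverts $R^*$ beyond $L^1_{k+1}$. For $k+k'=n-1$ it gives a sharp growth condition. For $k+k'\ge n$ it gives a local formula valid for every locally integrable function.

The method follows the classical convolution–backprojection principle; see [OOR] for an $L^2$ version on matrix spaces. Matrix coordinates for planes appear in [G], and determinantal differential operators are used in related inversion problems in [GR, SZ]. Our step is to apply such an operator to a matrix parameter in the Furstenberg–Tzkoni ellipsoid identity [FT].

## 2. The kernels and the theorems

### 2.1. The kernels

Fix an integer $j\ge n^2$; we do not try to minimize it. Throughout, $0<\varepsilon\le1$. Let $s$ range over positive definite symmetric $m\times m$ matrices, and put
$$\partial_s=\Big(\tfrac{1+\delta_{ab}}2\,\tfrac{\partial}{\partial s_{ab}}\Big)_{a,b=1}^m,\qquad \Gamma_m(\lambda)=\pi^{m(m-1)/4}\prod_{i=0}^{m-1}\Gamma(\lambda-i/2),\qquad \Gamma_0=1 .$$
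For integers $1\le m\le q$, $N=q+d$, and a smooth positive function $\Delta(s)$, define
$$\mathcal K^{m,q}_\varepsilon[\Delta]=\frac{\Gamma_m(q/2)\,\varepsilon^{m(2j-d)}}{\pi^{mN/2}\,\Gamma_m(j-d/2)}\;\det(-\partial_s)^j\Big[(\det s)^{-q/2}\Delta(s)^{-N/2}\Big]_{s=\varepsilon^2I}.\tag{1}$$
Put
$$c_l=\pi^{l(n-l)/2}\frac{\Gamma_l(l/2)}{\Gamma_l(n/2)},\qquad \beta=\pi^{d/2}\frac{\Gamma((k+1)/2)}{\Gamma((k'+1)/2)}.$$
We write $P_E$ for orthogonal projection onto $E$. For a quadratic form $Q$, we write $\det(Q|E)$ for its determinant in an orthonormal basis of $E$.

**The kernel for $R$.** Let $x\in\mathbb R^n$, and let $\xi\in G_{n,k}$ have an orthonormal basis $e_1,\dots,e_k$. Let $\Pi$ be a plane of any dimension, with normal space $\Pi^\perp$. For $y\in\Pi^\perp$ and $z\in\Pi$ put
$$a(y)=\big(y\cdot e_1,\dots,y\cdot e_k,\ y\cdot(x-z)\big)^T,\qquad Q_s(y)=|P_{\xi^\perp}y|^2+a(y)^Ts^{-1}a(y).$$
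These do not depend on $z$. Set $\Delta_\Pi(s)=\det(Q_s|\Pi^\perp)$. For $k+k'\le n-1$ define
$$K_\varepsilon(x,\xi;\zeta)=c_k\,\mathcal K_\varepsilon^{k+1,\,n-k'}[\Delta_\zeta].$$

**The kernels for $R^*$.** Let $x\in\mathbb R^n$ and $\eta\in G_{n,k'}$. Identify $\eta^\perp$ isometrically with $\mathbb R^{n-k'}$, and put
$$S_s(z)=|P_\eta z|^2+(P_{\eta^\perp}z)^Ts^{-1}(P_{\eta^\perp}z).$$
For a plane $\Pi$ parallel to a subspace $E$ of the same dimension, set
$$\Delta^\circ_E(s)=\det(S_s|E),\qquad \Delta^*_\Pi(s)=\Delta^\circ_E(s)\Big(1+\min_{z\in\Pi}S_s(z-x)\Big).$$
For $k+k'\ge n-1$ and $k+k'\ge n$, respectively, define
$$K^*_\varepsilon(x,\eta;\tau)=\frac{c_{k'}}\beta\,\mathcal K_\varepsilon^{n-k',\,k+1}[\Delta^*_\tau],\qquad K^\circ_\varepsilon(\eta;\xi)=c_{k'}\,\mathcal K_\varepsilon^{n-k',\,k}[\Delta^\circ_\xi].$$

In each case the restriction on $k+k'$ is exactly the condition $m\le q$. The kernels do not depend on the chosen bases, because $\det(\partial_s)$ is invariant under orthogonal conjugation. As an illustration, $n=2$, $k=0$, $k'=1$ with $j=1$ gives the classical regularized ramp filter $(\varepsilon^2-t^2)/(2\pi(\varepsilon^2+t^2)^2)$, where $t=\operatorname{dist}(x,\zeta)$.

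### 2.2. The theorems

We say that a family $F_\varepsilon(x,\xi)$ on $\mathbb R^n\times G_{n,l}$ **reproduces** $h\in L^1_{\rm loc}(G(n,l))$ if the following hold as $\varepsilon\to0$.

- $F_\varepsilon(x,\xi)\to h(x+\xi)$ whenever $x+\xi$ is a Lebesgue point of $h$. This includes almost every plane and every point of continuity.
- If $h\in L^p$ with $1\le p<\infty$, or if $h\in C_0$, then the functions $\xi+u\mapsto F_\varepsilon(u,\xi)$, $u\in\xi^\perp$, converge to $h$ in $L^p$ or uniformly, respectively.

**Theorem 1.** *Let $k+k'\le n-1$. The integral*
$$T_\varepsilon\varphi(x,\xi)=\int_{G(n,k')}K_\varepsilon(x,\xi;\zeta)\,\varphi(\zeta)\,d\zeta$$
*converges absolutely for $\varphi\in L^1_{n-k}$.*

*(a) If $f\in L^1_{n-k'}(G(n,k))$, then $Rf\in L^1_{n-k}$ and $T_\varepsilon Rf$ reproduces $f$. In particular,*
$$f=\lim_{\varepsilon\to0}T_\varepsilon Rf$$
*almost everywhere and in $L^p$ for $f\in L^p$, $1\le p<(n-k)/(k'-k)$, and uniformly for $f\in C_\mu$, $\mu>k'-k$.*

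*(b) More generally, suppose that $f\in L^1_n$ and that $R(f\mathbf 1_{|\tau|<L})\to\varphi$ in $L^1_{n-k}$ as $L\to\infty$. Then $T_\varepsilon\varphi$ reproduces $f$. There are such functions with $R|f|\equiv\infty$.*

To define Hölder norms we use *graph coordinates at $(x,\xi)$*, where $\xi\in G_{n,l}$. Choose orthonormal bases of $\xi$ and $\xi^\perp$. For $A:\xi\to\xi^\perp$ and $b\in\xi^\perp$, write $X=(A,b)\in\mathbb R^{(n-l)\times(l+1)}$ and
$$\xi_A=\{t+At:t\in\xi\},\qquad \Pi_X=x+b+\xi_A .$$
We write $|X|$ for the Euclidean norm. For $\alpha>0$ and $M=\lceil\alpha\rceil$, let $\|f\|_{C^\alpha}$ be the supremum of the $C^{M-1,\,\alpha-M+1}$ norms of $X\mapsto f(\Pi_X)$ on $|X|\le1$, taken over all graph coordinates at $(u,\xi)$ with $u\in\xi^\perp$.

**Theorem 2.** *Let $k+k'\le n-1$, $\alpha>0$, $j\ge n^2+\alpha$ and $1\le r\le\infty$. If $d$ is odd, assume that*
$$\frac1r>\frac{k-d}{n-d}.\tag{2}$$
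*Put*
$$\theta=(k+1)\Big(k'-k+\frac{n-k'}r\Big),\qquad \widetilde T_\varepsilon=\sum_{i=1}^M(-1)^{i-1}\binom Mi T_{i\varepsilon}.$$

*(a) For $f\in L^1_{n-k'}$ with $\|f\|_{C^\alpha}<\infty$, data $g\in Rf+L^r$, and $\varepsilon\le1/(2M)$,*
$$\sup_{\xi,\ u\in\xi^\perp}|\widetilde T_\varepsilon g(u,\xi)-f(\xi+u)|\le C\big(\varepsilon^\alpha\|f\|_{C^\alpha}+\varepsilon^{-\theta}\|g-Rf\|_r\big).$$
*If $\|f\|_{C^\alpha}\le1$ and $\|g-Rf\|_r\le\delta$ with $\delta$ small, the choice $\varepsilon=\delta^{1/(\alpha+\theta)}$ therefore gives error at most $C\delta^{\alpha/(\alpha+\theta)}$.*

*(b) For every small $\delta>0$ there is $f\in C_c^\infty$ with*
$$\|f\|_{C^\alpha}\le1,\qquad \|Rf\|_r\le\delta,\qquad\|f\|_\infty\ge c\,\delta^{\alpha/(\alpha+\theta)}.$$
*Hence no reconstruction method has a better order of worst-case error.*

Condition (2) is automatic if $r\le2$ or $k'>2k$. When $d$ is odd and (2) fails, we do not determine the optimal order.

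**Theorem 3.** *Let $\varphi\in L^1_{\rm loc}(G(n,k'))$.*

*(a) Suppose that $k+k'\ge n-1$ and*
$$\int_{|\zeta|<L}|\varphi(\zeta)|\,d\zeta=o(L^{k+1})\qquad(L\to\infty).\tag{3}$$
*Then the following limit exists and reproduces $\varphi$:*
$$F_\varepsilon(x,\eta)=\lim_{L\to\infty}\int_{|\tau|<L}K^*_\varepsilon(x,\eta;\tau)\,R^*\varphi(\tau)\,d\tau .$$

*(b) If $k+k'=n-1$, then $o$ cannot be replaced by $O$ in (3): there is a nonzero bounded smooth $\varphi$ with $R^*\varphi=0$.*

*(c) If $k+k'\ge n$, then, with no growth condition, $\varphi$ is reproduced by*
$$F^\circ_\varepsilon(x,\eta)=\frac1{|B(x,\varepsilon)|}\int_{B(x,\varepsilon)}\int_{G_{n,k}}K^\circ_\varepsilon(\eta;\xi)\,R^*\varphi(y+\xi)\,d\xi\,dy .$$
*This formula uses only the $k$-planes that meet the ball $B(x,\varepsilon)$.*

Condition (3) holds on $L^1_{k+1}$ by dominated convergence. Since $n-k'\le k+1$, it also holds on $C_0$ and on $L^p$ for $p<\infty$. For $k+k'=n-1$, the function $1/\log(2+|\zeta|)$ satisfies (3) but is not in $L^1_{k+1}$.

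## 3. Three lemmas

We use Siegel's integral (see [M, Ch. 2]):
$$\int_{t>0}e^{-\operatorname{tr}(st)}(\det t)^{\lambda-(m+1)/2}\,dt=\Gamma_m(\lambda)(\det s)^{-\lambda},\qquad\lambda>\tfrac{m-1}2 .\tag{4}$$
Differentiating under the integral gives Cayley's identity
$$\det(-\partial_s)^i(\det s)^{-\lambda}=\frac{\Gamma_m(\lambda+i)}{\Gamma_m(\lambda)}(\det s)^{-\lambda-i}.\tag{5}$$
Taking $s=I+X^TX$ in (4) and integrating the Gaussian in $X$ gives
$$\int_{\mathbb R^{N\times m}}\det(I+X^TX)^{-\lambda}dX=\pi^{mN/2}\frac{\Gamma_m(\lambda-N/2)}{\Gamma_m(\lambda)},\qquad 2\lambda>N+m-1.\tag{6}$$

**Lemma 4** (Furstenberg–Tzkoni [FT]). *For a positive definite form $S$ on $\mathbb R^N$,*
$$\int_{G_{N,q}}\det(S|E)^{-N/2}\,dE=(\det S)^{-q/2}.$$

*Proof.* The case $q=0$ is trivial. For $q\ge1$, the integral of $e^{-\operatorname{tr}(Y^TSY)}$ over $\mathbb R^{N\times q}$ equals $\pi^{Nq/2}(\det S)^{-q/2}$. In polar coordinates $Y=Vt^{1/2}$, $V^TV=I$, we have $dY=C(\det t)^{(N-q-1)/2}dt\,dV$. By (4), the same integral equals $C'\int\det(V^TSV)^{-N/2}dV$. Taking $S=I$ fixes the constant. ∎

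Call $\Delta$ *admissible* if $\Delta(s)=\det(B+a^Ts^{-1}a)$ for matrices $a,B$ with $B\ge0$ and $B+a^Ta>0$. Clearly $\Delta_\Pi$ and $\Delta^\circ_E$ are admissible. So is $\Delta^*_\Pi$. Indeed, if $\Pi=z_0+E$, the Schur complement formula shows that $\Delta^*_\Pi(s)$ is the determinant of the form
$$(y,t)\mapsto t^2+S_s\big(y+t(z_0-x)\big)\quad\text{on }E\oplus\mathbb R.\tag{7}$$

For $m,q,N$ as in (1), define on $\mathbb R^{N\times m}$
$$\psi(X)=\frac{\Gamma_m(j+q/2)}{\pi^{mN/2}\Gamma_m(j-d/2)}\det(I+X^TX)^{-j-q/2},\qquad\psi_\varepsilon(X)=\varepsilon^{-mN}\psi(X/\varepsilon).$$
By (6) and the inequality $\det(I+X^TX)\ge1+|X|^2$,
$$\int\psi=1,\qquad 0<\psi(X)\le C(1+|X|)^{-2j}.\tag{8}$$

**Lemma 5.** *(a) For all admissible $\Delta$, with $C$ independent of $\Delta$ and $\varepsilon$,*
$$|\mathcal K^{m,q}_\varepsilon[\Delta]|\le C\varepsilon^{-mN}\Delta(\varepsilon^2I)^{-N/2}.$$

*(b) If $d$ is even and $B\le I$, the exponent $-N/2$ in (a) can be replaced by $-N/2-j'$, where $j'=j-md/2$.*

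*(c) Let $\Delta_w$ be a measurable family of admissible functions, $\mu$ a positive measure, and $X\in\mathbb R^{N\times m}$. Suppose that*
$$\int\Delta_w(s)^{-N/2}d\mu(w)=\det(I+Xs^{-1}X^T)^{-q/2}\quad\text{for all }s>0.$$
*Then $\int\mathcal K^{m,q}_\varepsilon[\Delta_w]\,d\mu(w)=\psi_\varepsilon(X)$.*

*Proof.* (a) Put $s=\varepsilon^2\sigma$ and $Z=\varepsilon^{-2}a(B+\varepsilon^{-2}a^Ta)^{-1}a^T$. Since $B\ge0$, we have $0\le Z\le I$. The identity $\det(I+UV)=\det(I+VU)$ gives
$$\Delta(\varepsilon^2\sigma)=\Delta(\varepsilon^2I)\det\big(I+(\sigma^{-1}-I)Z\big),\qquad\det(I-Z)=\frac{\det B}{\Delta(\varepsilon^2I)}.\tag{9}$$
Hence $\mathcal K^{m,q}_\varepsilon[\Delta]=C\varepsilon^{-mN}\Delta(\varepsilon^2I)^{-N/2}P(Z)$, where
$$P(Z)=\det(-\partial_\sigma)^j\Big[(\det\sigma)^{-q/2}\det\big(I+(\sigma^{-1}-I)Z\big)^{-N/2}\Big]_{\sigma=I}.$$
This is a fixed polynomial in $Z$, so it is bounded on $0\le Z\le I$.

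(b) By (9), it suffices to prove $|P(Z)|\le C\det(I-Z)^{j'}$. By continuity we may assume $Z<I$. Put $t=Z(I-Z)^{-1}\ge0$. Then $I+t=(I-Z)^{-1}$ and
$$P(Z)=\det(I+t)^{N/2}\det(-\partial_\sigma)^j\big[(\det\sigma)^{d/2}\det(\sigma+t)^{-N/2}\big]_{\sigma=I}.$$
Apply Leibniz's rule $p(\partial)(gh)=\sum_\gamma(\partial^\gamma g)\,p^{(\gamma)}(\partial)h/\gamma!$ with $p(\partial)=\det(-\partial_\sigma)^j$ and $g=(\det\sigma)^{d/2}$. Since $g$ is a polynomial of degree $md/2$, only terms with $|\gamma|\le md/2$ occur. For these, $p^{(\gamma)}(\partial)$ is divisible by $\det(-\partial_\sigma)^{j'}$.

By (5), that factor takes $\det(\sigma+t)^{-N/2}$ to a constant multiple of $\det(\sigma+t)^{-N/2-j'}$. Each derivative of the latter at $\sigma=I$ is $O(\det(I+t)^{-N/2-j'})$, uniformly in $t\ge0$, because
$$\det(\sigma+t)=\det(I+t)\det\big(I+(\sigma-I)(I+t)^{-1}\big).$$
This proves (b).

(c) Multiply the hypothesis by $(\det s)^{-q/2}$. The right side becomes $\det(s+X^TX)^{-q/2}$. By (9), on a neighbourhood of $\varepsilon^2I$ independent of $w$, each $s$-derivative of the integrand is bounded by a constant times the integrable function $\Delta_w(\varepsilon^2I)^{-N/2}$. So we may differentiate under the integral.

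Since $q\ge m$, formula (5) applies with $\lambda=q/2$. Applying $\det(-\partial_s)^j$ to the right side at $s=\varepsilon^2I$ gives
$$\frac{\Gamma_m(j+q/2)}{\Gamma_m(q/2)}\det(\varepsilon^2I+X^TX)^{-j-q/2}.$$
Multiplying by the prefactor in (1) gives $\psi_\varepsilon(X)$. ∎

In graph coordinates on $G(n,l)$, put $J=J(A)=\det(I+A^TA)^{1/2}\ge1$. The coordinates cover all planes outside a null set. The invariant measure on $G_{n,l}$ is the standard matrix Cauchy law, proportional to $J^{-n}dA$, and (6) gives its normalization. The projection $\xi^\perp\to\xi_A^\perp$ has Jacobian $J^{-1}$. Therefore
$$d\xi_A=c_l^{-1}J^{-n}\,dA,\qquad d\Pi_X=c_l^{-1}J^{-n-1}\,dX.\tag{10}$$

**Lemma 6.** *Let $0\le l<n$ and $D=(n-l)(l+1)$. Let the functions $\omega_\varepsilon(X)$ be invariant under changes of the orthonormal bases of $\xi$ and $\xi^\perp$, and suppose that*
$$0\le\omega_\varepsilon(X)\le C\varepsilon^{-D}(1+|X|/\varepsilon)^{-2j},\qquad\int\omega_\varepsilon\to1 .$$
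*For $h\in L^1_n(G(n,l))$, the integral $U_\varepsilon h(x,\xi)=\int h(\Pi_X)\omega_\varepsilon(X)\,dX$, taken in graph coordinates at $(x,\xi)$, converges absolutely and reproduces $h$.*

*Proof.* We have $J\le(1+|X|)^l$ and $1+|\Pi_X|\le(1+|x|)(1+|X|)$. Our choice of $j$ gives $2j\ge l(n+1)+n$ and $2j>D+l$. By (10),
$$\int|h(\Pi_X)|(1+|X|)^{-2j}dX<\infty.\tag{11}$$
This proves absolute convergence.

Let $\Pi_0=x+\xi$ be a Lebesgue point; this notion does not depend on the smooth chart. Split $\int|h(\Pi_X)-h(\Pi_0)|\,\omega_\varepsilon\,dX$ at $|X|=\rho$. By (11), the outer part is $O_\rho(\varepsilon^{2j-D})$. Summing over dyadic annuli bounds the inner part by
$$C\sup_{0<t\le\rho}t^{-D}\int_{|X|<t}|h(\Pi_X)-h(\Pi_0)|\,dX .$$
Letting $\varepsilon\to0$ and then $\rho\to0$ proves pointwise convergence.

For norm convergence, use graph coordinates at $(0,\mathbb R^l)$ and put
$$V_Xh(g,u)=h\big(g\,\Pi_{(A,b+u)}\big),\qquad(g,u)\in O(n)\times\mathbb R^{n-l}.$$
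Then $U_\varepsilon h(gu,g\mathbb R^l)=\int V_Xh(g,u)\,\omega_\varepsilon(X)\,dX$. Rotation invariance and the Jacobian of the projection give $\|V_Xh\|_p=J^{1/p}\|h\|_p$ for $1\le p\le\infty$.

If $h$ is continuous with compact support, the functions $V_Xh$, $|X|\le1$, have a common compact support and converge uniformly to $V_0h$ as $X\to0$. By density, $\|V_Xh-V_0h\|_p\to0$ for $h\in L^p$ with $p<\infty$, and for $h\in C_0$ with $p=\infty$. By Minkowski's inequality,
$$\|U_\varepsilon h-h\|_p\le\int\|V_Xh-V_0h\|_p\,\omega_\varepsilon\,dX+\Big|\int\omega_\varepsilon-1\Big|\,\|h\|_p .$$
The right side tends to $0$, since $\int_{|X|>\rho}J\omega_\varepsilon\,dX\to0$ for each $\rho>0$. ∎

## 4. Proof of Theorem 1

Here $m=k+1$, $q=n-k'$ and $N=n-k$. Fix $(x,\xi)$.

If $\tau\subset\zeta$, then $\zeta^\perp\subset\tau^\perp$, and the form $Q_s$ of $\zeta$ is the restriction of that of $\tau$. As $\zeta$ ranges over the $k'$-planes containing $\tau$, the space $\zeta^\perp$ is uniformly distributed among the $q$-dimensional subspaces of $\tau^\perp$. Lemma 4 therefore gives
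$$\int_{\zeta\supset\tau}\Delta_\zeta(s)^{-N/2}=\Delta_\tau(s)^{-q/2}.\tag{12}$$

**Absolute convergence.** Since $Q_I(y)=|y|^2+(y\cdot(x-z))^2$ and $\varepsilon\le1$,
$$\Delta_\Pi(\varepsilon^2I)\ge\Delta_\Pi(I)=1+\operatorname{dist}(x,\Pi)^2 .$$
By Lemma 5(a),
$$|K_\varepsilon(x,\xi;\zeta)|\le C_{\varepsilon,x}(1+|\zeta|)^{-(n-k)}.\tag{13}$$
Taking $x=0$ and $s=I$ in (12) and using duality gives
$$\int\frac{R|f|(\zeta)\,d\zeta}{(1+|\zeta|^2)^{(n-k)/2}}=\int\frac{|f(\tau)|\,d\tau}{(1+|\tau|^2)^{(n-k')/2}}.\tag{14}$$
Identities (12) and (14) hold for all $k<k'<n$.

**The reproducing identity.** Let $\tau_X$ be the $k$-plane with graph coordinates $X=(A,b)$ at $(x,\xi)$. Its normal vectors are $y=w-A^Tw$ with $w\in\xi^\perp$. They satisfy
$$|y|^2=w^T(I+AA^T)w,\qquad P_{\xi^\perp}y=w,\qquad a(y)=-X^Tw .$$
Thus $\Delta_{\tau_X}(s)=J^{-2}\det(I+Xs^{-1}X^T)$. By (12) and Lemma 5(c),
$$R^*[K_\varepsilon(x,\xi;\cdot)](\tau_X)=c_kJ^{n-k'}\psi_\varepsilon(X).$$
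For $f\in L^1_{n-k'}$, (13) and (14) allow us to use duality. With (10) we obtain
$$T_\varepsilon Rf(x,\xi)=\int f(\tau_X)\,J(A)^{-k'-1}\,\psi_\varepsilon(X)\,dX.\tag{15}$$
By (8) and dominated convergence, $\omega_\varepsilon=J^{-k'-1}\psi_\varepsilon$ satisfies the hypotheses of Lemma 6. So $T_\varepsilon Rf$ reproduces $f$. By Hölder's inequality, the stated spaces $L^p$ and $C_\mu$ lie in $L^1_{n-k'}$. This proves (a).

For (b), apply (15) to $f\mathbf 1_{|\tau|<L}$ and let $L\to\infty$. The left side tends to $T_\varepsilon\varphi$ by (13). The right side tends to $U_\varepsilon f$ by (11). Now Lemma 6 applies.

For the example, take $f(\tau)=|\tau|^{-d}\cos|\tau|$ for $|\tau|>1$, and $f=0$ elsewhere. Then $f\in L^1_n$. With $t=|\zeta|$ and $L>\max(1,t)$, polar coordinates give
$$R(f\mathbf 1_{|\tau|<L})(\zeta)=|S^{d-1}|\int_{\max(1,t)}^L\frac{(1-t^2/\rho^2)^{d/2-1}}{\rho}\cos\rho\,d\rho .$$
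For smaller $L$ the transform is zero. If $d\ge2$, the factor multiplying $\cos\rho$ tends to $0$ and has total variation at most $2$. If $d=1$, it is decreasing and at most $(\rho-t)^{-1/2}$. In both cases the integrals converge as $L\to\infty$ and are bounded uniformly in $t$ and $L$. They therefore converge in $L^1_{n-k}$, because $n-k>n-k'$. With $|\cos\rho|$ in place of $\cos\rho$, they diverge for every $t$. ∎

Restricting to hyperplanes, in the manner of [R2, §2.5], also gives a reconstruction from exterior data. The support theorem in [R2] assumes that $f$ is continuous and $O(|\tau|^{-\mu})$ with $\mu>d$.

**Corollary 7.** *Let $k+k'\le n-2$, $\rho>0$ and $\int_{|\tau|>\rho}|f(\tau)|\,|\tau|^{k'-n}d\tau<\infty$. For almost every hyperplane $H$ with $|H|>\rho$, Theorem 1 applied in $H$ recovers $f$ on almost all $\tau\subset H$ from the values $Rf(\zeta)$, $\zeta\subset H$. In particular, if $Rf=0$ a.e. on $|\zeta|>\rho$, then $f=0$ a.e. on $|\tau|>\rho$.*

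*Proof.* Apply (14) for the pair $(k,n-1)$ to $f\mathbf 1_{|\tau|>\rho}(1+|\tau|)^{k'+1-n}$. It shows that, for almost every such $H$, the restriction of $f$ to planes in $H$ belongs to $L^1_{n-1-k'}$. So Theorem 1 applies in $H\cong\mathbb R^{n-1}$. The last assertion follows by duality, since each $\tau$ with $|\tau|>\rho$ lies in a set of such hyperplanes of positive measure. ∎

## 5. Proof of Theorem 2

We keep $m=k+1$, $q=n-k'$ and $N=n-k$.

**Step 1: the norm of the kernel.** We claim that for $\nu>q+k=n-d$ and $\varepsilon\le1/2$,
$$\int_{G(n,k')}\Delta_\zeta(\varepsilon^2I)^{-\nu/2}\,d\zeta\le C\varepsilon^{mq}.\tag{16}$$
By translation invariance take $x=0$. Let $\zeta=\eta+v$. Let $Y$ be the $q\times k$ matrix of inner products between orthonormal bases of $\eta^\perp$ and $\xi$, and put $G=I+(\varepsilon^{-2}-1)YY^T$. Then
$$\Delta_\zeta(\varepsilon^2I)=\det G\cdot(1+\varepsilon^{-2}v^TG^{-1}v).$$
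Since $\nu>q$, the integral over $v$ in (16) equals $C\varepsilon^q(\det G)^{-(\nu-1)/2}$. For $k=0$ this proves (16).

For $k\ge1$, choose the basis of $\eta^\perp$ uniformly at random. Then $Y$ is a $q\times k$ block of a Haar orthogonal $n\times n$ matrix. Its density is $C\det(I-Y^TY)^{(n-q-k-1)/2}$ on $Y^TY<I$ [E, Ch. 7]. This density is bounded, because $n-q-k=d\ge1$. So the left side of (16) is at most
$$C\varepsilon^q\int_{\mathbb R^{q\times k}}\det\big(I+(\varepsilon^{-2}-1)Y^TY\big)^{-(\nu-1)/2}dY\le C\varepsilon^{q+qk}.$$
The last step uses scaling and (6). This proves (16).

Let $r'$ be the conjugate exponent of $r$. We deduce that
$$\|K_\varepsilon(x,\xi;\cdot)\|_{r'}\le C\varepsilon^{-mN+mq/r'}=C\varepsilon^{-\theta}.\tag{17}$$
There are three cases.

- For $r=1$, use Lemma 5(a) and $\Delta_\zeta(\varepsilon^2I)\ge1$.
- For $r>1$ and odd $d$, use Lemma 5(a) and (16) with $\nu=Nr'$. The inequality $Nr'>n-d$ is condition (2).
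- For $r>1$ and even $d$, use Lemma 5(b), which applies because $|P_{\xi^\perp}y|\le|y|$. Then use (16) with $\nu=(N+2j')r'>n-d$.

**Step 2: the approximation error.** Use graph coordinates at $(u,\xi)$, and put $F(X)=f(\tau_X)J^{-k'-1}$. Let $F_0$ be the Taylor polynomial of $F$ at $0$ of degree $M-1<\alpha$. Then
$$|F(X)-F_0(X)|\le C\|f\|_{C^\alpha}|X|^\alpha\quad\text{for all }X.$$
For $|X|\le1$ this is Taylor's theorem. For $|X|>1$ it follows from $|F|\le\|f\|_\infty$ and $\deg F_0<\alpha$. The $M$-th difference annihilates $F_0$, so
$$\sum_{i=1}^M(-1)^{i-1}\binom MiF_0(i\varepsilon X)=F_0(0)=f(\xi+u).$$
By (15), $T_{i\varepsilon}Rf(u,\xi)=\int F(i\varepsilon X)\psi(X)\,dX$. Hence
$$|\widetilde T_\varepsilon Rf(u,\xi)-f(\xi+u)|\le C\varepsilon^\alpha\|f\|_{C^\alpha}\int|X|^\alpha\psi(X)\,dX,$$
and the integral is finite by (8). Hölder's inequality and (17) give $|\widetilde T_\varepsilon(g-Rf)|\le C\varepsilon^{-\theta}\|g-Rf\|_r$. This proves (a).

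**Step 3: optimality.** Take a smooth $\chi\ge0$ supported in $|X|<1$, with $\chi(0)=1$. In graph coordinates at $(0,\mathbb R^k)$, put $f_\varepsilon(\tau_X)=\varepsilon^\alpha\chi(X/\varepsilon)$, and extend by zero. These functions have bounded Hölder norms in this chart and lie in a fixed compact subset of it. The unit coordinate balls meeting that subset form a compact family, so $\|f_\varepsilon\|_{C^\alpha}\le C$.

By duality and (10), $\|Rf_\varepsilon\|_1=\|f_\varepsilon\|_1\le C\varepsilon^{\alpha+mN}$.

Now fix $\zeta=\eta+v$. If $\xi+v+y\subset\zeta$ lies in the support of $f_\varepsilon$, with $y\in\eta\cap\xi^\perp$, then $|y|\le\varepsilon$. Also, $\xi$ is confined to a set of diameter $O(\varepsilon)$ in the $kd$-dimensional Grassmannian of $k$-subspaces of $\eta$. Hence $\|Rf_\varepsilon\|_\infty\le C\varepsilon^{\alpha+d+kd}=C\varepsilon^{\alpha+md}$. Therefore
$$\|Rf_\varepsilon\|_r\le\|Rf_\varepsilon\|_1^{1/r}\|Rf_\varepsilon\|_\infty^{1-1/r}\le C\varepsilon^{\alpha+\theta},\qquad\|f_\varepsilon\|_\infty\ge\varepsilon^\alpha .$$
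Take $\varepsilon=\delta^{1/(\alpha+\theta)}$ and $f=cf_\varepsilon$ with a small fixed $c>0$. The data $g=0$ are within $\delta$ of both $Rf$ and $R(-f)$. Any method therefore errs by at least $\|f\|_\infty$ on one of $\pm f$. ∎

## 6. Proof of Theorem 3

**Part (a).** Now $m=n-k'$, $q=k+1$ and $N=k'+1$. We first show that
$$\int_{\tau\subset\zeta}\Delta^*_\tau(s)^{-(k'+1)/2}=\beta\,\Delta^*_\zeta(s)^{-(k+1)/2}.\tag{18}$$
Identify $\zeta$ isometrically with $\mathbb R^{k'}$, placing the origin at the point that minimizes $S_s(z-x)$. The function $1+S_s(z-x)$ becomes $h+S(z)$, with $h>0$ and $S$ positive definite. Then $\Delta^*_\zeta=h\det S$.

For a $k$-subspace $\xi\subset\mathbb R^{k'}$, the form $S_\xi(u)=\min_{y\in\xi}S(u+y)$ on its $d$-dimensional orthogonal complement has determinant $\det S/\det(S|\xi)$. Since $\Delta^*_{\xi+u}=\det(S|\xi)(h+S_\xi(u))$,
$$\int_{\mathbb R^d}(\Delta^*_{\xi+u})^{-(k'+1)/2}du=\beta\,h^{-(k+1)/2}(\det S)^{-1/2}\det(S|\xi)^{-k'/2}.$$
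Integrating over $\xi$ with Lemma 4 proves (18).

Let $\zeta_X$ have graph coordinates $X=(A,b)$ at $(x,\eta)$. In (7) take $z_0=x+b$ and $y=w+Aw$ with $w\in\eta$. The form becomes $|w|^2+t^2+(Aw+tb)^Ts^{-1}(Aw+tb)$. Hence
$$\Delta^*_{\zeta_X}(s)=J^{-2}\det(I+X^Ts^{-1}X).$$
By (18) and Lemma 5(c), applied to $X^T$,
$$R[K^*_\varepsilon(x,\eta;\cdot)](\zeta_X)=c_{k'}J^{k+1}\psi_\varepsilon(X^T).\tag{19}$$

We have $\Delta^*_\tau(\varepsilon^2I)\ge\Delta^*_\tau(I)=1+\operatorname{dist}(x,\tau)^2$. So Lemma 5(a) gives $|K^*_\varepsilon|\le C_{\varepsilon,x}(1+|\tau|)^{-k'-1}$. Uniformly in $\zeta$, it follows that
$$R\big[|K^*_\varepsilon|\mathbf 1_{|\tau|\ge L}\big](\zeta)\le C_{\varepsilon,x}\int_{\mathbb R^d}\max(L,|y|)^{-k'-1}dy=C'_{\varepsilon,x}L^{-k-1}.$$
The function $R[|K^*_\varepsilon|\mathbf 1_{|\tau|<L}]$ is bounded and vanishes for $|\zeta|\ge L$. Duality therefore applies and gives
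$$\int_{|\tau|<L}K^*_\varepsilon\,R^*\varphi\,d\tau=\int_{|\zeta|<L}\varphi\,RK^*_\varepsilon\,d\zeta+O_{\varepsilon,x}\Big(L^{-k-1}\int_{|\zeta|<L}|\varphi|\,d\zeta\Big).$$
The error term tends to $0$ by (3). Summing over dyadic shells, (3) also gives $\varphi\in L^1_{k+2}\subset L^1_n$. By (10), (11) and (19), the limit exists and equals
$$F_\varepsilon(x,\eta)=\int\varphi(\zeta_X)\,J^{k-n}\psi_\varepsilon(X^T)\,dX .$$
Lemma 6 proves (a).

**Part (b).** Put $q=k+1=n-k'$. Since $k+1\le k'$, we have $2q\le n$. Let $W$ be the complex $n\times q$ matrix with columns $w_a=e_{2a-1}+ie_{2a}$, where $e_1,\dots,e_n$ is the standard basis. Then $W^TW=0$. Define
$$\varphi(\eta+v)=\det(W^TP_{\eta^\perp}W).$$
This function is smooth and bounded, so $\int_{|\zeta|<L}|\varphi|=O(L^{k+1})$. It equals $1$ when $\eta^\perp=\operatorname{span}(e_1,e_3,\dots,e_{2q-1})$.

With $w=w_1\wedge\dots\wedge w_q$ and the complex bilinear pairing, $\varphi=\langle(\Lambda^qP_{\eta^\perp})w,w\rangle$. Fix $\xi\in G_{n,k}$. The average of $\Lambda^qP_{\eta^\perp}$ over $\eta\supset\xi$ acts on $\Lambda^q\xi^\perp$ and vanishes on its orthogonal complement. It commutes with all sign changes and permutations of an orthonormal basis of $\xi^\perp$, so it equals $c\,\Lambda^qP_{\xi^\perp}$. Consequently
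$$R^*\varphi(\xi+u)=c\det(W^TP_{\xi^\perp}W)=c\det(-W^TP_\xi W)=0,$$
because $P_\xi$ has rank $k<q$. This also confirms the non-injectivity of $R^*$ on smooth functions conjectured in [R2, §2.3].

**Part (c).** We work with the planes through one point, as in the injectivity results of [GK2] and [R2, §2.3]. Now $m=n-k'$, $q=k$ and $N=k'$. Lemma 4 in the space $\eta_A$ gives
$$\int_{\xi\subset\eta_A}\Delta^\circ_\xi(s)^{-k'/2}d\xi=\Delta^\circ_{\eta_A}(s)^{-k/2}=J^k\det(I+A^Ts^{-1}A)^{-k/2}.$$
By Lemma 5, $K^\circ_\varepsilon$ is bounded and
$$\int_{\xi\subset\eta_A}K^\circ_\varepsilon(\eta;\xi)\,d\xi=c_{k'}J^k\psi_\varepsilon(A^T).$$

Since $\varphi$ is locally integrable, $(y,\eta')\mapsto\varphi(y+\eta')$ is integrable on $B(x,\varepsilon)\times G_{n,k'}$. Fubini's theorem on the flags $\xi\subset\eta'$, together with (10), gives
$$F^\circ_\varepsilon(x,\eta)=\frac1{|B(x,\varepsilon)|}\int_{B(x,\varepsilon)}\int\varphi(y+\eta_A)\,J^{k-n}\psi_\varepsilon(A^T)\,dA\,dy .$$
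For fixed $A$, substitute $y=x+t+At+b$ with $t\in\eta$ and $b\in\eta^\perp$. The Jacobian is $1$, and $y+\eta_A=\zeta_{(A,b)}$. Thus $F^\circ_\varepsilon=\int\varphi(\zeta_X)\,\omega_\varepsilon(X)\,dX$, where
$$\omega_\varepsilon(A,b)=J^{k-n}\psi_\varepsilon(A^T)\,\frac{\operatorname{vol}_{k'}\{t\in\eta:\ |t|^2+|At+b|^2<\varepsilon^2\}}{|B(x,\varepsilon)|}.$$
The fraction has integral $1$ in $b$ and is at most $C\varepsilon^{k'-n}$. It vanishes unless $|b|\le\varepsilon+|A|$, and in that case $1+|X|/\varepsilon\le2(1+|A|/\varepsilon)$. By (8), $\omega_\varepsilon$ satisfies the hypotheses of Lemma 6.

Only planes meeting $B(x,1)$ contribute. For the pointwise assertion we may therefore replace $\varphi$ by the integrable function $\varphi\mathbf 1_{|\zeta|<|x|+1}$. For the norm assertions, $L^p$ and $C_0$ are contained in $L^1_n(G(n,k'))$. Lemma 6 completes the proof. ∎

When $\varphi(\eta+v)$ depends only on $\eta$, part (c) inverts the Radon transform from $G_{n,k'}$ to $G_{n,k}$ at every Lebesgue point of an $L^1$ function. Passing to orthogonal complements gives a pointwise counterpart of the norm-convergent formula of [GR].

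## References

- [E] M. L. Eaton, *Group Invariance Applications in Statistics*, IMS, 1989.
- [FT] H. Furstenberg, I. Tzkoni, Spherical functions and integral geometry, *Israel J. Math.* 10 (1971), 327–338.
- [G] M. I. Graev, A problem of integral geometry related to a triple of Grassmann manifolds, *Funct. Anal. Appl.* 34 (2000).
- [GK1] F. Gonzalez, T. Kakehi, Pfaffian systems and Radon transforms on affine Grassmann manifolds, *Math. Ann.* 326 (2003), 237–273.
- [GK2] F. Gonzalez, T. Kakehi, Dual Radon transforms on affine Grassmann manifolds, *Trans. Amer. Math. Soc.* 356 (2004), 4161–4180.
- [GR] E. Grinberg, B. Rubin, Radon inversion on Grassmannians via Gårding–Gindikin fractional integrals, *Ann. of Math.* 159 (2004), 783–817.
- [M] R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.
- [OOR] G. Ólafsson, E. Ournycheva, B. Rubin, Multiscaled wavelet transforms, ridgelet transforms, and Radon transforms on the space of matrices, arXiv:math/0409100.
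- [R1] B. Rubin, Radon transforms on affine Grassmannians, *Trans. Amer. Math. Soc.* 356 (2004), 5045–5070.
- [R2] B. Rubin, Higher-rank Radon transforms on constant curvature spaces, arXiv:2110.04832.
- [RW1] B. Rubin, Y. Wang, On Radon transforms between lines and hyperplanes, arXiv:1601.03826.
- [RW2] B. Rubin, Y. Wang, New inversion formulas for Radon transforms on affine Grassmannians, arXiv:1610.02109.
- [RW3] B. Rubin, Y. Wang, Riesz potentials and orthogonal Radon transforms on affine Grassmannians, *Fract. Calc. Appl. Anal.* 24 (2021), 376–392.
- [S] R. S. Strichartz, Harmonic analysis on Grassmannian bundles, *Trans. Amer. Math. Soc.* 296 (1986), 387–409.
- [SZ] S. Sahi, G. Zhang, The Capelli identity and Radon transform for Grassmannians, arXiv:1511.04966.
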